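\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Eg}[Lem]{Example}
\newcommand{\I}{\mathbb I}
\newcommand{\cT}{\mathcal T}
\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Rigidity of first return systems for interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For continued fraction maps given by first returns of the geodesic flow, entropy times the area of the planar natural extension equals the volume of the flow. We prove that this identity forces the branches to be M\"obius. For a contact flow of topological entropy one over a piecewise expanding interval map, entropy times area is at most the volume. Equality holds only if, after a change of coordinate, the map is piecewise M\"obius and the flow is locally the hyperbolic geodesic flow. The map need not be Markov, it may have infinitely many branches accumulating regularly, and the section is only assumed to be measurable.

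The main step is a converse to Arnoux's method. Arnoux's planar map makes sense for every piecewise $C^2$ map, and we show that it has a bijectivity domain of finite positive area only for conjugates of piecewise M\"obius maps. We also show that positive area forces dense endpoint orbits to match, and we find all smooth Gauss-type maps for which the method succeeds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Entropy rigidity, and a converse to Arnoux's method}
Schmidt \cite{S} studies the continued fraction maps $T_{2,n,\alpha}$ and $T_{3,n,\alpha}$ of \cite{CKS}. He proves that the entropy of each, multiplied by the mass of its planar natural extension, is the volume of the unit tangent bundle of a hyperbolic surface. These three quantities can be defined without any hyperbolic geometry, and we ask which maps satisfy such an identity.

Let $T$ be a piecewise expanding map of an interval $\I$, and let $\tau$ be a piecewise $C^1$ function. The map
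\begin{equation}\label{e:planar}
\cT_\tau(x,y)=\Big(T(x),\ \frac{y+\tau'(x)/2}{T'(x)}\Big)
\end{equation}
locally preserves area. A \emph{positive planar extension} is a Borel set $\Omega\subset\I\times\mathbb R$, of area $0<|\Omega|<\infty$, on which $\cT_\tau$ is bijective up to null sets. Suspending with return time $\tau$ gives a flow which preserves the contact form $dt+2y\,dx$ and has volume $\vol=\int_\Omega\tau\,dx\,dy$. We call this a \emph{first return system} over $T$.

The choice $\tau=\log|T'|$ gives \emph{Arnoux's map}
\begin{equation}\label{e:arnoux}
\hT(x,y)=\Big(T(x),\ \frac{y}{T'(x)}+\frac{T''(x)}{2T'(x)^2}\Big).
\end{equation}
If $T(x)=(ax+b)/(cx+d)$ with $ad-bc=1$, the second coordinate is $(cx+d)^2y-c(cx+d)$. The flow is then locally the geodesic flow of the hyperbolic plane, and $|\Omega|$ is the mass $\mu(\Omega)$ of \cite{S}.

Our hypotheses, called \emph{admissibility}, are listed in Definition~\ref{d:adm}. Apart from standard ones, there is a single regularity condition on the way infinitely many branches may accumulate. We write $h(T)$ for the entropy of the absolutely continuous invariant measure. A map is \emph{piecewise M\"obius} if it is locally given by elements of $\mathrm{PGL}_2(\mathbb R)$ on an open set of full measure.

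\begin{Thm}\label{t:entropy}
A first return system of topological entropy one satisfies
\[
h(T)\,|\Omega|\le\vol .
\]
Equality holds if and only if a piecewise $C^1$ change of coordinate turns $T$ into a piecewise M\"obius map $\widetilde T$, and $\tau$ into $\log|\widetilde T'|$ plus the coboundary of a bounded function. In this case an area preserving change of coordinates turns $\cT_\tau$ into Arnoux's map for $\widetilde T$.
\end{Thm}

The inequality is immediate from the definitions, so the content lies in the case of equality. Here $T'$ is only assumed to be piecewise H\"older. Our changes of coordinate always have finitely many pieces. The proof rests on the following.

\begin{Thm}\label{t:rigid}
Suppose that $(T,\log|T'|)$ is admissible and that $\hT$ has a positive planar extension. Then there is a piecewise $C^2$ diffeomorphism $\phi$ such that $\phi\circ T\circ\phi^{-1}$ is piecewise M\"obius.

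If the branches of $T$ are $C^r$, with $3\le r\le\infty$, then $\phi$ is piecewise $C^r$ and each branch splits into a bounded number of M\"obius pieces. If in addition all cylinders are full, then $\phi$ is $C^r$ and each branch becomes a single M\"obius transformation.
\end{Thm}

Besides M\"obius branches, the planar domains of \cite{S} are built from the matching of endpoint orbits. Matching is also forced, for any $\tau$.

\begin{Thm}\label{t:match}
Suppose that $(T,\tau)$ is admissible, that all branches are increasing, and that $\cT_\tau$ has a positive planar extension. Let $e$ be the left endpoint of the image of a cylinder. If the forward orbit of $e$ is defined and somewhere dense, then it meets the orbit of the right endpoint of the image of some cylinder.
\end{Thm}

For maps shaped like the Gauss map we obtain a complete list. The maps which occur belong to the families studied by Haas \cite{Ha}.

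\begin{Cor}\label{c:gauss}
Let $\Phi:(0,1]\to[0,\infty)$ be such that $1/(1+\Phi)$ extends to an increasing $C^3$ diffeomorphism of $[0,1]$. Suppose that $T=\Phi\bmod 1$ is eventually expansive. Then $\hT$ has a positive planar extension if and only if $T$ is $C^3$ conjugate to $x\mapsto s(1-x)/x\bmod 1$ for some $s>0$.
\end{Cor}

For $s>1$ the branches of this last map generate a non-discrete group, by Shimizu's lemma. Thus one cannot conclude in Theorems~\ref{t:entropy} and~\ref{t:rigid} that the group is Fuchsian. Nor does every piecewise M\"obius map have a positive planar extension: for piecewise linear maps, $\hT$ contracts everything to the line $y=0$.

\subsection{Motivation}
Since Nakada, Ito and Tanaka \cite{NIT}, the usual way to find the invariant density of a continued fraction map has been to integrate over the fibers of a planar extension. Adler and Flatto \cite{AF} and Arnoux \cite{Ar} interpreted such domains as sections of geodesic flows. Arnoux and Schmidt \cite{AS1} then showed that, for expansive maps defined by a Fuchsian lattice, the equality of entropy times mass with volume detects first return.

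In \cite{AS2} they proposed skew products such as \eqref{e:planar} as a heuristic for general expanding maps. The heuristic succeeds when a certain compact attractor has positive area, and for M\"obius branches they recommend \eqref{e:arnoux}. Theorem~\ref{t:rigid} shows that this choice can succeed for no other admissible maps, up to a change of coordinate. For example, suppose that $T$ has finitely many expanding branches. An attractor of positive area is then a positive planar extension \cite{AS2}, so the attractor of $\hT$ is null unless $T$ is conjugate to a piecewise M\"obius map. This contrasts with area expanding skew products, where Tsujii \cite{Ts} found absolute continuity to be generic.

\subsection{Earlier rigidity results}
Katok \cite{Ka} proved that the Liouville measure of a closed negatively curved surface has maximal entropy only in constant curvature. (A proof in higher dimensions is announced in \cite{OA}.) Foulon \cite{Fo} extended this to smooth contact Anosov flows on closed three-manifolds. For volume preserving Anosov flows see \cite{DLVY,Go}. Invariant projective structures appear in the related theorems of Hurder and Katok \cite{HK} and of Ghys \cite{Gh}.

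Theorem~\ref{t:entropy} is the counterpart of Foulon's theorem for flows with discontinuities, of the general kind considered in \cite{BL}, and with cusps. The results above start from a smooth flow on a manifold or from a group of diffeomorphisms. We have neither. Our section is only a Borel set, and its unstable curves may be cut at a dense set of places.

\subsection{Approach in this paper}
Each fiber of $\Omega$ is tiled by affine copies of other fibers. We adapt Schief's maximality argument for self-similar sets \cite{Sc} to show that $\Omega$ contains a rectangle.

Next, take two unstable curves $y=\psi_1(x)$ and $y=\psi_2(x)$ in this rectangle. The tiles between them fill the gap. For Arnoux's map, a small tile at height $y$ changes length at the logarithmic rate $-2y$ as $x$ varies. Summing over the tiles gives
\[
(\psi_2-\psi_1)'=-(\psi_2^2-\psi_1^2).
\]
This Riccati equation says that the two curves define the same projective structure on the interval.

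For Theorem~\ref{t:entropy}, equality makes $\tau$ cohomologous to $\log|T'|$. An argument in the manner of Liv\v{s}ic \cite{Li} gives a coordinate in which the two are equal. In that coordinate $T$ is piecewise $C^2$, which is all that Theorem~\ref{t:rigid} requires.

\subsection{Outline}
Section~\ref{s:back} gives definitions and basic estimates. Section~\ref{s:open} finds the rectangle and proves Theorem~\ref{t:match}. Section~\ref{s:proj} proves Theorem~\ref{t:rigid} and Corollary~\ref{c:gauss}. Section~\ref{s:ent} proves Theorem~\ref{t:entropy}.

\section{Background}\label{s:back}

\subsection{Admissible pairs}
Let $\I$ be a compact interval. Let the \emph{cylinders} $K_\beta$ be finitely or countably many disjoint open subintervals whose union has full measure. The map $T$ and the function $\tau$ are defined on this union. On each $\overline{K_\beta}$ we assume that $\tau$ extends to a $C^1$ function, and that $T$ extends to a $C^1$ diffeomorphism onto a subinterval of $\I$. Set $J_\beta=T(K_\beta)$, let $g_\beta:J_\beta\to K_\beta$ be the inverse branch, and put
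\[
N_\beta=\tfrac12(\tau\circ g_\beta)' .
\]
The cylinder $K_\beta$ is \emph{full} if $\overline{J_\beta}=\I$.

\begin{Def}\label{d:adm}
The pair $(T,\tau)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] There are finitely many distinct $J_\beta$, the $\log|g_\beta'|$ are uniformly H\"older, and the $N_\beta$ are uniformly bounded.
\item[(A2)] $T$ is eventually expansive: $\inf|(T^n)'|>1$ for some $n$.
\item[(A3)] $T$ has an ergodic invariant probability measure $\nu=\rho\,dx$, with $\rho$ bounded away from $0$ and $\infty$.
\item[(A4)] There is $\kappa>0$ with the following property. For every $\beta$, almost every $x\in J_\beta$, and every $r$ with $|g'_\beta(x)|\le r\le1$,
\[
\sum\big\{\,|g'_\gamma(x)|\ :\ x\in J_\gamma,\ |g_\gamma'(x)|\le r,\ |N_\gamma(x)-N_\beta(x)|\le r\,\big\}\ \ge\ \kappa r .
\]
\end{enumerate}
\end{Def}

When $\tau=\log|T'|$, the branches are $C^2$ and $N_\beta=-g_\beta''/(2g_\beta')$. Then (A1) and (A2) are the usual conditions of finite images, bounded $T''/T'^2$ and expansion. For such maps, (A3) holds on the support of each ergodic absolutely continuous measure \cite{Zw}.

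Condition (A4) says that tiny branches are not isolated. It is automatic for finitely many branches, since the term $\gamma=\beta$ suffices. We use it only to obtain Proposition~\ref{p:open}, and we do not know whether it can be dropped. For a planar infinitely generated self-similar set of positive measure without interior, see \cite{BS}.

\begin{Eg}\label{eg:pole}
Let $\tau=\log|T'|$ and $t=|\I|$. Suppose that the cylinders accumulate at finitely many points. On each side where they do, suppose that $T=\Phi\bmod t$, where $1/\Phi$ is a $C^2$ diffeomorphism vanishing at the point. The maps of \cite{CKS,S} have this form. The $k$th branch there satisfies $|g_k'|\asymp k^{-2}$ and $N_k=\pm1/(kt)+O(k^{-2})$.

To verify (A4), fix $M$ large and $\epsilon$ small. If $r\le Mk^{-2}$, the $k$th term suffices. Otherwise the branches $l$ with $1/k\le1/l\le1/k+\epsilon r$ all occur in the sum, and for them $\sum l^{-2}\ge\epsilon r/2$.
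\end{Eg}

\subsection{First return systems}
\begin{Def}
A \emph{first return system} is an admissible pair $(T,\tau)$ together with a positive planar extension $\Omega$ for $\cT_\tau$. We require that $\tau$ and $\log|T'|$ be integrable, and that some Birkhoff sum of $\tau$ be bounded below by a positive constant. Its \emph{topological entropy} is
\[
\sup_\eta\ h_\eta(T)\Big/\int\tau\,d\eta ,
\]
taken over ergodic $T$-invariant probability measures $\eta$ for which $\tau$ is integrable.
\end{Def}

The flow is translation in $t$ on $\Omega\times\mathbb R$, where $(x,y,t)$ is identified with $(\cT_\tau(x,y),t-\tau(x))$. When $\tau>0$, its first return map to $\Omega$ is $\cT_\tau$. By Abramov's formula, the quotients above are entropies of this flow. Multiplying $\tau$ and $y$ by a constant normalizes any finite topological entropy to be one.

Such systems exist without any M\"obius structure. For instance, let $T$ preserve Lebesgue measure and have finitely many increasing full branches. Choose $\tau>0$ with $N_\beta=\sum_{\gamma<\beta}g'_\gamma$. Then $\cT_\tau$ is a generalized baker's transformation \cite{Bo} of $\Omega=\I\times[0,1]$.

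\subsection{Words and their images}
From now on $(T,\tau)$ is admissible. For a word $w=\beta_1\cdots\beta_n$, of length $|w|=n$, let $K_w$ be the open interval of points whose first $n$ digits form $w$. We only consider words with $K_w\neq\emptyset$. Let $J_w=T^n(K_w)$, and on $J_w$ define
\[
g_w=g_{\beta_1}\circ\cdots\circ g_{\beta_n},\qquad \tau_w=\sum_{i=0}^{n-1}\tau\circ T^i\circ g_w,\qquad N_w=\tfrac12\tau_w' .
\]
The empty word gives the identity. We have $N_{uv}=N_v+g_v'\cdot N_u\circ g_v$, and
\[
\cT_\tau^{\,n}(g_w(x),y)=(x,A_{w,x}(y)),\qquad\text{where } A_{w,x}(y)=g'_w(x)\,y+N_w(x).
\]
The transfer operator $P$ satisfies $P^n\chi=\sum_{|w|=n}\one_{J_w}|g_w'|\,\chi\circ g_w$.

Since $P\rho=\rho$, the functions $P^n1$ are uniformly bounded almost everywhere. They are then bounded everywhere, by lower semicontinuity. Together with (A1) and (A2), this gives $\theta<1$ and $C,D\ge1$ such that
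\begin{equation}\label{e:basic}
P^n1\le C,\qquad |g_w'|\le C\theta^{|w|},\qquad |N_w|\le D .
\end{equation}
It follows that the $\log|g_w'|$ are uniformly H\"older, say of exponent $a$. In particular, we have bounded distortion. The letter $C$ denotes a constant which may change from line to line.

The next lemma controls the failure of the Markov property.

\begin{Lem}\label{l:ends}
There is a finite, purely atomic measure $\Lambda$ on $\I$ such that, for all $n\ge1$,
\[
\sum_{|w|=n}\ \sum_{z\in\partial J_w}\sup|g_w'|\;\delta_z\ \le\ \Lambda .
\]
In particular, $\sum_{|w|=n}\sup|g'_w|\le C$.
\end{Lem}
\begin{proof}
Let $Z_0$ be the finite set of endpoints of the $J_\beta$. We have $J_{w\beta}=T(J_w\cap K_\beta)$. By induction, each endpoint of $J_w$ is $T^k(e)$, where $w=uv$ with $|v|=k<n$, and $e\in Z_0\cap K_v$ is an endpoint of $J_u$.

The pair $(e,k)$ determines $v$, and $\sup|g_w'|\le C\theta^k|g_u'(e)|$. Taking one-sided limits in $P^{n-k}1\le C$ bounds the sum of $|g_u'(e)|$ over these $u$. Thus $\Lambda=C\sum_{e,k}\theta^k\delta_{T^k(e)}$ works.
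\end{proof}

The last bound of the lemma and Jensen's inequality give $h_\eta(T)\le\int\log|T'|\,d\eta$ for invariant $\eta$. Rohlin's formula gives equality for $\eta=\nu$. Hence a first return system with $\tau=\log|T'|$ has topological entropy one.

\begin{Lem}\label{l:cover}
For a nonempty open interval $U\subset\I$, set $U_w=T^{|w|}(U\cap K_w)$. Finitely many of the intervals $U_w$ cover all but a finite subset of $\I$.
\end{Lem}
\begin{proof}
Let $\chi\ge0$ be Lipschitz, supported in $U$, and of integral one. By Lemma~\ref{l:ends}, for all $n$ and all $x<x'$,
\[
|P^n\chi(x)-P^n\chi(x')|\le C|x-x'|^a+C\Lambda([x,x']).
\]
We can therefore remove finitely many points from $\I$ so that, on each remaining interval, every $P^n\chi$ oscillates by less than $\frac12\inf\rho$.

The Ces\`aro averages of the $P^n\chi$ converge to $\rho$ in $L^1$, by the mean ergodic theorem. One of these averages is thus bounded below by a positive constant off the finite set. Its defining series converges uniformly, so finitely many terms already have a positive sum there. The term of $w$ vanishes off $U_w$.
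\end{proof}

\subsection{The natural extension}
A \emph{past} of $x$ is a left-infinite word $\omega$ such that $x\in J_{\omega_n}$ for all $n$, where $\omega_n$ denotes the last $n$ letters. The natural extension of $T$ acts on pairs $(x,\omega)$ by $\sigma(x,\omega)=(T(x),\omega\beta)$ for $x\in K_\beta$. Under its ergodic measure $\hat\nu$, the point $x$ has law $\nu$ and the past has conditional law
\[
p_x(\omega_n=w)=|g_w'(x)|\,\rho(g_w(x))/\rho(x).
\]
Set $J_\omega=\bigcap_n J_{\omega_n}$. On $J_\omega$, the $N_{\omega_n}$ converge uniformly to a function $N_\omega$.

\begin{Lem}\label{l:past}
\begin{enumerate}
\item[(i)] For $\hat\nu$-almost every $(x,\omega)$, the interval $J_\omega$ is a neighborhood of $x$.
\item[(ii)] If $\Omega$ is a positive planar extension, then $(x,\omega)\mapsto(x,N_\omega(x))$ is an isomorphism from the natural extension to $(\Omega,\cT_\tau)$ with normalized area.
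\end{enumerate}
\end{Lem}
\begin{proof}
(i) Each $g_{\omega_n}(x)$ has law $\nu$. By the Borel--Cantelli lemma, there is almost surely an $\epsilon>0$ with $\operatorname{dist}(g_{\omega_n}(x),Z_0)>\epsilon\theta^n$ for all $n\ge0$. By \eqref{e:basic} and induction, every $g_{\omega_n}$ is defined on the ball of radius $\epsilon/C$ about $x$.

(ii) Normalized area on $\Omega$ projects to an absolutely continuous invariant measure, which must be $\nu$. Backward orbits in $\Omega$ thus define a factor map to the natural extension. If $y_{-n}$ is the second coordinate of $\cT_\tau^{-n}(x,y)$, then $y=A_{\omega_n,x}(y_{-n})$. The $y_{-n}$ all have the same law, so $y=N_\omega(x)$ almost everywhere. The factor map is therefore invertible, with the stated inverse.
\end{proof}

\section{From positive area to a rectangle}\label{s:open}
In this section $\Omega$ is a positive planar extension for $\cT_\tau$. We describe how its fibers are tiled, find a rectangle in $\Omega$, and deduce Theorem~\ref{t:match}.

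\medskip\noindent{\bf Convention.} Inclusions and partitions involving $\Omega$ or its fibers are understood up to null sets.

\subsection{Tiles}
Let $\Omega_x$ be the fiber over $x$, and let $\ell(x)$ be its measure. By Lemma~\ref{l:past}, we have $\Omega_x\subset[-D,D]$ and $\ell=|\Omega|\rho\ge c_0>0$. For $x\in J_w$, define the \emph{tile}
\[
\Omega_x(w)=A_{w,x}(\Omega_{g_w(x)}),
\]
and call $|g_w'(x)|$ its \emph{size}. The tile is empty if $x\notin J_w$.

A tile of size $s$ has measure at least $c_0s$, and it lies within $Ds$ of $N_w(x)$. By bijectivity, the tiles of any given word length partition $\Omega_x$, and $\Omega_x(uv)\subset\Omega_x(v)$. Fix a set $X\subset\I$ of full measure, invariant under $T$ and all inverse branches, on which these statements and (A4) hold. Set $L=2D+1$.

\begin{Lem}\label{l:thick}
Let $x\in X\cap J_\beta$ and $0<r<\min(1,|g_\beta'(x)|)$. Put $E=\Omega_x\setminus\Omega_x(\beta)$. For almost every $y\in E$,
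\[
|E\cap[y-Lr,y+Lr]|\ge\kappa c_0r .
\]
\end{Lem}
\begin{proof}
Almost every $y\in E$ lies in a nested sequence of tiles, one of each word length. Let $\Omega_x(\gamma v)$ be the first of size at most $r$, where $\gamma$ is a letter and $v$ may be empty. Then $s=|g_v'(x)|>r$.

Apply (A4) to $\gamma$ at $g_v(x)$, with radius $r/s$. We obtain tiles $\Omega_x(\gamma'v)$ of size at most $r$ and of total size at least $\kappa r$, with $|N_{\gamma'v}(x)-N_{\gamma v}(x)|\le r$. They are disjoint and lie within $Lr$ of $y$.

They also lie in $E$. Indeed, if $v$ is nonempty, its last letter is not $\beta$. If $v$ is empty, then $\gamma'\ne\beta$ because $|g_\beta'(x)|>r$.
\end{proof}

\subsection{The rectangle}
\begin{Prop}\label{p:open}
The set $\Omega$ contains an open rectangle $W=U_0\times V$.
\end{Prop}
\begin{proof}
For $x\in X$, write $\cT_\tau^{\,n}(x,y)=(T^n(x),B_{n,x}(y))$. The map $B_{n,x}$ is affine, of slope $1/(T^n)'(x)$. The sets
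\[
\Omega_x^n=B_{n,x}^{-1}(\Omega_{T^n(x)})
\]
increase with $n$. We show that they exhaust $(-1,1)$, and then that for an interval of $x$ they do so in a bounded number of steps.

\smallskip\noindent{\it Step 1: Exhaustion.} For $(x,y)\in\Omega$, set
\[
d_r(x,y)=\sup_{0<s\le r}\frac{|[y-s,y+s]\setminus\Omega_x|}{2s}.
\]
By the Lebesgue density theorem, $\int_\Omega d_r\to0$ as $r\to0$. Since $(-1,1)\subset[y-2D,y+2D]$, we have
\[
|(-1,1)\setminus\Omega^n_x|\le4D\;d_{2DC\theta^n}(\cT_\tau^{\,n}(x,y)).
\]
Integrate over $\Omega$ and use the invariance of area. It follows that $(-1,1)\subset\bigcup_n\Omega_x^n$ for almost every $x$.

\smallskip\noindent{\it Step 2: Few steps add anything.} Choose $n_0$ such that $|(T^n)'|>1$ for all $n\ge n_0$. Put $E^n_x=\Omega_x^{n+1}\setminus\Omega_x^n$, and let $S(x)$ be the set of $n\ge n_0$ with $|E^n_x\cap(-1,1)|>0$.

If $T^n(x)\in K_\beta$ and $x'=T^{n+1}(x)$, then $B_{n+1,x}(E^n_x)=\Omega_{x'}\setminus\Omega_{x'}(\beta)$. Lemma~\ref{l:thick} applies at $x'$ with $r=1/|(T^{n+1})'(x)|$. It gives
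\[
|E_x^n\cap[-1-L,1+L]|\ge\kappa c_0\qquad\text{for } n\in S(x).
\]
The $E^n_x$ are disjoint, so the cardinality of $S(x)$ is bounded on $X$.

\smallskip\noindent{\it Step 3: A maximal configuration.} Choose $x_0\in X$ for which this cardinality is maximal. Let $n\in S(x_0)$, with $\beta$ as in Step 2. A typical point of $E^n_{x_0}\cap(-1,1)$ comes from arbitrarily small tiles. Hence there is a word $v$, not ending in $\beta$, such that at $x=x_0$
\[
T^{n+1}(x)\in J_v\qquad\text{and}\qquad B_{n+1,x}^{-1}\,A_{v,T^{n+1}(x)}[-D,D]\subset(-1,1).
\]
These conditions are open in $x$. For $x\in X$ near $x_0$, they imply that $n\in S(x)$.

By maximality, $S(x)=S(x_0)$ for all $x\in X$ in some open interval $U\ni x_0$. Take $n_1\ge n_0$ larger than every element of $S(x_0)$. Step 1 now gives $(-1,1)\subset\Omega_x^{n_1}$ for almost every $x\in U$. Shrink $U$ so that its points share their first $n_1$ digits. Then $\cT_\tau^{\,n_1}(U\times(-1,1))$ is an open set contained in $\Omega$.
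\end{proof}

Fix such a rectangle $W$, and set
\begin{equation}\label{e:O}
O=\{x\ :\ \cT_\tau^{\,n}(\{x\}\times[-D,D])\text{ is defined and lies in }W\text{ for some }n\}.
\end{equation}
This set is open. It has full measure, because fibers are contracted and almost every orbit in $\Omega$ visits a given compact subrectangle of $W$ infinitely often.

\subsection{Matching is forced}
\begin{proof}[Proof of Theorem~\ref{t:match}]
Suppose that the conclusion fails. By the description of endpoints in the proof of Lemma~\ref{l:ends}, no point of the orbit of $e$ is then the right endpoint of any $J_v$.

This orbit meets the dense open set $O$. Following it further, we find a point $z=T^k(e)\in U_0$ and a word $w$ with two properties. First, $z$ is the left endpoint of $J_w$. Second, for $x$ near $z$, the tile $\Omega_x(w)$ lies in a fixed compact set $V'\subset V$. Take a Lipschitz $\chi:\mathbb R\to[0,1]$, supported in $V$ and equal to one on $V'$. Put
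\[
G(x)=\int_{\Omega_x\setminus\Omega_x(w)}\chi(y)\,dy .
\]
Just to the left of $z$ we have $G=\int\chi$. Just to the right we have $G\le\int\chi-c$, with $c>0$. We show that such a drop is impossible.

Let $\tilde\ell:\I\to[0,2D]$ be continuous and $L^1$-close to $\ell$. For large $n$, the function $G$ is $L^1$-close to
\[
G_n=\sum_v\one_{J_v}\,|g_v'|\cdot\tilde\ell\circ g_v\cdot\chi\circ N_v ,
\]
where $v$ runs over the words of length $n$ which do not end in $w$.

Let $z-\delta<x<z<x'<z+\delta$. The terms with $x\in J_v$ and $x'\notin J_v$ total at most $2D\,\Lambda((z-\delta,z+\delta)\setminus\{z\})$. Now consider the terms with $x,x'\in J_v$. Between these points, $|g_v'|$ changes by a factor $1+O(\delta^a)$, and $\tilde\ell\circ g_v$ changes by $o(1)$ as $n\to\infty$. Moreover, $N_v$ is within $O(\theta^j)$ of $N_{v'}$, where $v'$ consists of the last $j$ letters of $v$. For fixed $j$, finitely many $v'$ carry all but an arbitrarily small part of the weight, uniformly in $n$, and their $N_{v'}$ are uniformly continuous.

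Hence $G_n(x')\ge G_n(x)-\epsilon(\delta)-o(1)$. Here $\epsilon(\delta)$ is independent of $n$ and $\tilde\ell$, and it tends to zero with $\delta$. In the limit, $G(x')\ge G(x)-\epsilon(\delta)$ for almost all such pairs. This is a contradiction for small $\delta$.
\end{proof}

\section{From a rectangle to M\"obius branches}\label{s:proj}
We now take $\tau=\log|T'|$, so that $N_w=-g_w''/(2g_w')$. We keep $\Omega$, $W$ and $O$ as above. We construct local coordinates from a periodic point in $W$, and we show that they differ by M\"obius transformations.

\subsection{Coordinates from unstable curves}
\begin{Lem}\label{l:chart}
There are an open interval $U\subset U_0$, a nonempty word $v$, and a $C^2$ diffeomorphism $\xi$ defined on $\overline U$, such that:
\begin{enumerate}
\item[(i)] $\overline U\subset J_v$ and $g_v(\overline U)\subset U$;
\item[(ii)] $\xi\circ g_v$ is a constant multiple of $\xi$;
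\item[(iii)] the graph of $\psi=-\xi''/(2\xi')$ over $U$ lies in $W$.
\end{enumerate}
If the branches of $T$ are $C^r$, then so is $\xi$.
\end{Lem}
\begin{proof}
By Lemma~\ref{l:past} and Poincar\'e recurrence, there is a pair $(x,\omega)$ such that $(x,N_\omega(x))\in W$, the interval $J_\omega$ is a neighborhood of $x$, and $x$ is a limit point of the $g_{\omega_n}(x)$. Choose $U\ni x$ with $\overline U\subset J_\omega\cap U_0$ and $N_\omega(\overline U)\subset V$. For a suitable large $n$, the word $v=\omega_n$ satisfies (i), the map $g_v$ is a contraction, and $A_{v,x'}[-D,D]\subset V$ for all $x'\in\overline U$.

Let $x_*$ be the fixed point of $g_v$, and let $\lambda=g_v'(x_*)$. The maps $\xi^{(k)}=\lambda^{-k}(g_v^k-x_*)$ have value $0$ and derivative $1$ at $x_*$. The logarithmic derivative of $(\xi^{(k)})'$ is $-2N_{v^k}$, and
\[
N_{v^k}=\sum_{j<k}(g_v^j)'\cdot N_v\circ g_v^j
\]
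converges uniformly. Thus $\xi^{(k)}$ converges in $C^2$ to a diffeomorphism $\xi$, and $\xi\circ g_v=\lambda\xi$. This is the classical linearization of a contraction. If the branches are $C^r$, the series converges in $C^{r-2}$.

Finally, $|\psi|\le D$ and $\psi(x')=A_{v,x'}(\psi(g_v(x')))$, which gives (iii).
\end{proof}

On the intervals $U_w=T^{|w|}(U\cap K_w)$, define
\[
\xi_w=\xi\circ g_w,\qquad \psi_w=-\xi_w''/(2\xi_w').
\]
The chain rule gives $\psi_w(x)=A_{w,x}(\psi(g_w(x)))$. So the graph of $\psi_w$ lies in the open set $\hT^{|w|}(W\cap(K_w\times\mathbb R))$, whose fibers lie in the tiles $\Omega_x(w)$. Furthermore, by (i) and (ii), $\psi_{v^kw}=\psi_w$ on $U_w$. We obtain the following.
\begin{equation}\label{e:barrier}
\parbox{0.82\textwidth}{For each $k$ and each compact $Q\subset U_w$, there is $\delta>0$ such that $[\psi_w(x)-\delta,\psi_w(x)+\delta]\subset\Omega_x(v^kw)$ for almost every $x\in Q$.}
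\end{equation}
Thus each of these curves runs inside arbitrarily thin tiles, which no other tile can cross.

\subsection{The Riccati equation}
\begin{Prop}\label{p:riccati}
Suppose that the graphs of $\psi_{w_1}$ and $\psi_{w_2}$ over an open interval $H\subset U_{w_1}\cap U_{w_2}$ lie in $W$. Then $\xi_{w_2}=M\circ\xi_{w_1}$ on $H$, for a M\"obius transformation $M$.
\end{Prop}
\begin{proof}
Write $\psi_i=\psi_{w_i}$, $\xi_i=\xi_{w_i}$ and $G=\psi_2-\psi_1$. Let $Q$ be an open interval with $\overline Q\subset H$ and $G>0$ on $Q$. We first prove that $G$ is $C^1$ on $Q$, with
\begin{equation}\label{e:riccati}
G'=-(\psi_2^2-\psi_1^2).
\end{equation}

\smallskip\noindent{\it Step 1: The tiles between the curves.} Fix $k$, put $u_i=v^kw_i$, and let
\[
R_x=[\psi_1(x),\psi_2(x)]\setminus\big(\Omega_x(u_1)\cup\Omega_x(u_2)\big).
\]
Take $\delta$ from \eqref{e:barrier}, valid for both curves on $\overline Q$. Let $n\ge\max|u_i|$ be so large that $DC\theta^n<\delta/2$.

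Consider a word $w$ of length $n$ which ends in neither $u_1$ nor $u_2$. Its tile has positive measure, avoids both $\Omega_x(u_i)$, and lies within distance less than $\delta/2$ of $N_w(x)$. Hence $|N_w-\psi_i|\ge\delta/2$ almost everywhere on the interval $Q\cap J_w$, and so everywhere on it. Therefore the inequalities $\psi_1<N_w<\psi_2$ hold either throughout $Q\cap J_w$ or nowhere on it. Accordingly, the tile lies between the curves throughout, or it lies outside them throughout.

Let $\mathcal W$ be the set of words of the first kind. It does not depend on $x$. Since $[\psi_1(x),\psi_2(x)]\subset V\subset\Omega_x$, the tiles of $\mathcal W$ partition $R_x$. Thus, almost everywhere on $Q$,
\begin{equation}\label{e:sums}
\begin{aligned}
|R_x|&=\sum_{w\in\mathcal W}\one_{J_w}|g_w'|\,\ell\circ g_w,\\
\int_{R_x}y\,dy&=\sum_{w\in\mathcal W}\one_{J_w}N_w|g_w'|\,\ell\circ g_w+O(\theta^n).
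\end{aligned}
\end{equation}

\smallskip\noindent{\it Step 2: Differentiation.} Choose a $C^1$ function $\tilde\ell:\I\to[0,2D]$ with $\|\ell-\tilde\ell\|_1<\epsilon$. Replacing $\ell$ by $\tilde\ell$ changes the two sums in \eqref{e:sums} by at most $\epsilon$ and $D\epsilon$ in $L^1$, since $P$ is an $L^1$ contraction. Call the new sums $\Sigma_0$ and $\Sigma_1$.

We have $|g_w'|'=-2N_w|g_w'|$. So the distributional derivative of $\Sigma_0$ is $-2\Sigma_1+O(\theta^n\|\tilde\ell'\|_\infty)$, plus the jumps at the endpoints of the $J_w$. By Lemma~\ref{l:ends}, these jumps form a measure dominated by $2D\Lambda$.

Test against $\chi\in C_c^1(Q)$. Since $R_x$ is independent of $n$, we may let $n\to\infty$ and then $\epsilon\to0$. This gives
\[
\Big|\int\chi'(x)\,|R_x|\,dx-2\int\chi(x)\int_{R_x}y\,dy\,dx\Big|\le2D\int|\chi|\,d\Lambda .
\]
Now let $k\to\infty$. The measures of the two removed tiles tend uniformly to zero, so
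\[
\Big|\int\chi'G\,dx-\int\chi\,(\psi_2^2-\psi_1^2)\,dx\Big|\le2D\int|\chi|\,d\Lambda .
\]
The distribution $G'+\psi_2^2-\psi_1^2$ is therefore a purely atomic measure. It has no atoms, because $G$ is continuous. This proves \eqref{e:riccati}. By symmetry, the equation also holds where $G<0$.

\smallskip\noindent{\it Step 3: Integration.} Put $s_i=|\xi_i'|^{-1/2}$, so that $s_i'=\psi_is_i$. By \eqref{e:riccati}, the Wronskian
\[
s_1s_2'-s_1's_2=s_1s_2G
\]
has derivative zero wherever it is nonzero. Being continuous, it is constant on $H$. Thus $(s_2/s_1)'$ is a constant multiple of $s_1^{-2}=|\xi_1'|$, and $s_2/s_1=c\,\xi_1+d$ for constants $c,d$. That is, $\xi_2'=\pm\xi_1'/(c\,\xi_1+d)^2$. Integrating gives the result.
\end{proof}

\subsection{The change of coordinate}
\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Let $x\in O\cap U_{w_1}\cap U_{w_2}$. Take $n$ as in \eqref{e:O}, and let $u$ consist of the first $n$ digits of $x$. Each $\psi_{w_i}$ is a limit of functions $N_{v^kw_i}$, so $|\psi_{w_i}|\le D$. Hence the graphs of $\psi_{w_1u}$ and $\psi_{w_2u}$ lie in $W$ near $T^n(x)$. Since $\xi_{w_iu}=\xi_{w_i}\circ g_u$, Proposition~\ref{p:riccati} shows that $\xi_{w_1}$ and $\xi_{w_2}$ differ by a M\"obius transformation near $x$.

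By Lemma~\ref{l:cover}, there is a finite set $Z$ such that each component of $\I\setminus Z$ lies in some $U_w$. On that component, let $\phi$ be an increasing affine function of $\xi_w$. Choose the constants so that values and first derivatives agree at the points of $Z$. Then $\phi$ is a $C^1$ diffeomorphism, piecewise as smooth as the branches of $T$.

Suppose that $x\in K_\beta\setminus Z$ and $T(x)\in O\setminus Z$. Let $w_1$ and $w_2$ be the words which define $\phi$ near $x$ and near $T(x)$. Near $T(x)$, the coordinates $\xi_{w_1}\circ g_\beta=\xi_{w_1\beta}$ and $\xi_{w_2}$ differ by a M\"obius transformation. So $\phi\circ T\circ\phi^{-1}$ is M\"obius near $\phi(x)$. These $x$ form an open set of full measure, which proves the first statement.

Now let $r\ge3$. The set $Z\cup T^{-1}(Z)$ cuts each cylinder into at most $2|Z|+1$ intervals. On each of these, the Schwarzian derivative of the conjugated map is continuous and vanishes on a dense set. The map is therefore M\"obius there.

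If all cylinders are full, choose $w$ with $K_w\subset U$. Then $U_w$ is the whole interior of $\I$, and no cuts are needed.
\end{proof}

The chain rule shows that the area preserving map
\begin{equation}\label{e:lift}
(x,y)\mapsto\Big(\phi(x),\ \frac{y}{\phi'(x)}+\frac{\phi''(x)}{2\phi'(x)^2}\Big)
\end{equation}
conjugates Arnoux's map for $T$ to Arnoux's map for $\phi\circ T\circ\phi^{-1}$.

\subsection{Gauss-type maps}
\begin{proof}[Proof of Corollary~\ref{c:gauss}]
Conditions (A1) and (A4) follow from Example~\ref{eg:pole}, and (A3) from R\'enyi's theorem \cite{Re}. Suppose that there is a positive planar extension. Theorem~\ref{t:rigid} gives an increasing $C^3$ diffeomorphism $\phi$ of $[0,1]$ which makes every branch M\"obius.

There is a unique M\"obius transformation $A$ such that the rule $\phi(x+1)=A(\phi(x))$ extends $\phi$ to a $C^2$ map from $[0,\infty)$ to the projective line. Then $\phi\circ\Phi\circ\phi^{-1}$ is $C^2$ on $(0,1]$ and M\"obius on each cylinder. A M\"obius transformation is determined by its $2$-jet at a point, so this map is a single transformation $M$.

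The points $A^k(0)=M(\phi(\Phi^{-1}(k)))$ approach $M(0)$, at distance comparable to $1/k$. Hence $A$ is parabolic with fixed point $M(0)$. This point lies outside $[0,1]$, since $[0,1]\subset M((0,1])$. Compose $\phi$ with the M\"obius transformation which fixes $0$ and $1$ and sends $M(0)$ to $\infty$. Now $A(x)=x+1$, $M(0)=\infty$ and $M(1)=0$. Thus $M(x)=s(1-x)/x$ with $s>0$.

Conversely, for this map let $\Omega_x=[0,1/(x+s)]$. The inverse branches are $g_k(x)=s/(x+s+k)$ for $k\ge0$. Their tiles are the intervals $[1/(x+s+k+1),\,1/(x+s+k)]$, which partition $\Omega_x$. So $\Omega$ is a positive planar extension, and \eqref{e:lift} transports it to any smooth conjugate.
\end{proof}

\section{Proof of entropy rigidity}\label{s:ent}
Fix a first return system of topological entropy one. By Lemma~\ref{l:past}, $\vol=|\Omega|\int\tau\,d\nu$. The inequality of Theorem~\ref{t:entropy} is thus the case $\eta=\nu$ of
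\begin{equation}\label{e:var}
h_\eta(T)\le\int\tau\,d\eta .
\end{equation}
If there is a change of coordinate as in the theorem, Rohlin's formula gives equality.

We now assume equality, and set $f=\tau-\log|T'|$. By Rohlin's formula, $\int f\,d\nu=0$. The sum of $f$ along the inverse branch $g_w$ is $f_w=\tau_w+\log|g_w'|$.

\subsection{The return time is cohomologous to $\log|T'|$}
By Lemma~\ref{l:past}, there are compact intervals $Q$ and $Q'\subset\operatorname{int}Q$ such that
\[
E=\{(x,\omega)\ :\ x\in Q',\ Q\subset J_\omega\}
\]
has positive measure. Call a nonempty word $w$ a \emph{loop} if $Q\subset J_w$ and $g_w(Q)\subset Q$. For a loop, set $t_w=\max_Q\tau_w$.

\begin{Lem}\label{l:kraft}
If $\mathcal C$ is a set of loops, none a suffix of another, then $\sum_{w\in\mathcal C}e^{-t_w}\le1$.
\end{Lem}
\begin{proof}
We may assume that $\mathcal C$ is finite and nonempty. Call the sum $\Sigma$, and put $q_w=e^{-t_w}/\Sigma$ and $m=\sum q_w|w|$. Every infinite concatenation of loops is the digit sequence of a point of $Q$. Concatenating loops independently with probabilities $q_w$ gives a tower over a Bernoulli shift. It projects to an ergodic $T$-invariant measure $\eta$, with $\int\tau\,d\eta\le m^{-1}\sum q_wt_w$.

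When a two-sided digit sequence is cut into words of $\mathcal C$, each cut determines all earlier cuts. So there are at most $\max|w|$ ways to cut it. The projection is thus finite-to-one on natural extensions, and it preserves entropy. By Abramov's formula,
\[
m\,h_\eta(T)=-\sum q_w\log q_w=\sum q_wt_w+\log\Sigma .
\]
Now \eqref{e:var} gives $\Sigma\le1$.
\end{proof}

\begin{Lem}\label{l:cob}
There is a measurable function $b$ on $\I$ with $f=b\circ T-b$ almost everywhere.
\end{Lem}
\begin{proof}
Fix $x\in Q$ and $M>0$. If $w$ is a loop with $f_w(x)<-M$, then
\[
p_x(\omega_{|w|}=w)\le C|g_w'(x)|=Ce^{f_w(x)-\tau_w(x)}\le Ce^{-M}e^{-t_w}.
\]
Apply Lemma~\ref{l:kraft} to those loops of this kind which have no proper suffix of this kind. We find that the probability that $\omega$ ends in such a loop is at most $Ce^{-M}$. Hence, almost surely, $f_{\omega_n}(x)$ is bounded below along the $n$ for which $\omega_n$ is a loop. For $(x,\omega)\in E$, these include all sufficiently large $n$ with $\sigma^{-n}(x,\omega)\in E$.

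Let $R$ be the first return map of $\sigma^{-1}$ to $E$. Set $F(x,\omega)=f_{\omega_n}(x)$, where $n$ is the return time. By Kac's formula, $F$ is integrable with mean zero. Its Birkhoff sums $F_k$ are almost surely bounded below, so $b=\inf_{k\ge0}F_k$ is finite.

By definition, $F+b\circ R-b\ge0$. The Birkhoff averages of this function are $(F_k+b\circ R^k-b)/k$, which tend to zero in measure. So the function vanishes. Extend $b$ off $E$ by $b(x,\omega)=f_{\omega_n}(x)+b(\sigma^{-n}(x,\omega))$, with $n$ the first backward entry time to $E$. Then $f=b\circ\sigma-b$.

It remains to show that $b$ depends only on $x$. Choose $x$ according to $\nu$, and then two independent pasts of $x$, giving points $z$ and $z'$. For every $n$,
\[
b(z)-b(z')=b(\sigma^nz)-b(\sigma^nz').
\]
The two points on the right have law $\hat\nu$. They share their first coordinate and the last $n$ letters of their pasts. Functions of $x$ and finitely many letters are dense in measure, so the right side tends to zero in measure. Thus $b(z)=b(z')$ almost surely.
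\end{proof}

\begin{Lem}\label{l:reg}
After a change on a null set, $b$ is continuous off a finite set $Z$, with finite one-sided limits at the points of $Z$.
\end{Lem}
\begin{proof}
Choose $x_0\in Q'$ such that the restriction $p$ of $p_{x_0}$ to $\{\omega:Q\subset J_\omega\}$ is nonzero. By bounded distortion, every Borel set $B\subset\I$ satisfies
\[
\int|Q\cap g_{\omega_n}^{-1}(B)|\,dp(\omega)\le C\int_QP^n\one_B\,dx\le C|B| .
\]
By Lusin's theorem, $b$ is uniformly continuous off sets $B$ of arbitrarily small measure. It follows that $b(g_{\omega_n}(x))-b(g_{\omega_n}(x'))$ tends to zero in measure, with respect to $dp\,dx\,dx'$ for $x,x'\in Q$.

Almost everywhere on $J_w$, we have $b=f_w+b\circ g_w$. Hence, for some $\omega$ and almost all $x,x'\in Q$,
\[
b(x)-b(x')=\lim_{n\to\infty}\big(f_{\omega_n}(x)-f_{\omega_n}(x')\big).
\]
The limit is uniform, by (A1) and \eqref{e:basic}. So $b$ agrees almost everywhere on $Q$ with a continuous function. Now apply Lemma~\ref{l:cover} to $U=\operatorname{int}Q$, and use $b=f_w+b\circ g_w$ on each of the finitely many $U_w$.
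\end{proof}

\subsection{Final argument}
Let $\phi_0$ be a primitive of $e^b$, and set $T_0=\phi_0\circ T\circ\phi_0^{-1}$. Refine the cylinders by cutting at $Z\cup T^{-1}(Z)$. On each refined cylinder,
\[
\log|T_0'|\circ\phi_0=\log|T'|+b\circ T-b=\tau .
\]
Thus the branches of $T_0$ are $C^2$.

We check that $(T_0,\log|T_0'|)$ is admissible. There are still finitely many images, because only finitely many cuts were added in the image. At corresponding points, each $N_\beta$ is divided by $\phi_0'(x)$, and each $|g_\beta'|$ is multiplied by $\phi_0'(g_\beta(x))/\phi_0'(x)$. All these factors lie in some interval $[1/c,c]$. This gives (A1), and (A2) and (A3) survive a bi-Lipschitz conjugacy. For (A4), the term $\gamma=\beta$ suffices if the new size is at least $r/c^2$. Otherwise the old size is at most $r/c$, and we apply the original (A4) with radius $r/c$.

The area preserving map $(x,y)\mapsto(\phi_0(x),y/\phi_0'(x))$ conjugates $\cT_\tau$ to Arnoux's map for $T_0$. The latter therefore has a positive planar extension. Theorem~\ref{t:rigid} gives $\phi$ such that $\widetilde T=\phi\circ T_0\circ\phi^{-1}$ is piecewise M\"obius. In the coordinate $\phi\circ\phi_0$, the functions $\tau$ and $\log|\widetilde T'|$ differ by the coboundary of the bounded function given by $\log\phi'$. Finally, \eqref{e:lift} carries the planar map to Arnoux's map for $\widetilde T$. This proves Theorem~\ref{t:entropy}. \qed

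\end{document}
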